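\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{assumption}{Assumption}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{propC}{Proposition C}
\newtheorem*{corD}{Corollary D}
\newtheorem*{corE}{Corollary E}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{technical}{Technical aspects of the proofs}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Dom}{\mathrm{Dom}\,}
\newcommand{\grf}{g_{\mathrm{RF}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wto}{\rightharpoonup}
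\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\bp}{\bar\psi}
\renewcommand{\div}{\mathrm{div}}

\begin{document}

\title[Local maxima of the lambda-functional]{Local maxima of Perelman's lambda-functional at the critical Lebesgue exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\grf$ be a Ricci-flat metric on a compact $n$-manifold which maximizes Perelman's $\lambda$-functional among smoothly nearby metrics. If the manifold is spin, we prove that $\grf$ maximizes $\lambda$ among all metrics $g$ for which $\int|g-\grf|_g^{n/2}dV_g$ is small. No pointwise bound on $g$ and no control of its derivatives is needed, and the exponent $n/2$ cannot be lowered. Without the spin condition, the same holds among metrics that are bounded below by a fixed multiple of $\grf$. As consequences, we obtain a volume gap for positive scalar curvature and scalar curvature rigidity in $L^{n/2}$ for all known compact Ricci-flat manifolds.
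\end{abstract}

\maketitle

\section{Introduction}

On a compact manifold $M^n$, the Ricci-flat metrics are the critical points of Perelman's functional \cite{Pe}
\begin{equation}
\lambda(g)=\inf\Big\{\int_M\big(4|dw|_g^2+R_gw^2\big)dV_g\ ;\ \int_Mw^2dV_g=1\Big\},
\end{equation}
and $\lambda$ vanishes on them. A Ricci-flat metric $\grf$ is a local maximizer of $\lambda$ exactly when it is stable under the Ricci flow \cite{Se,Ha,HM}, and exactly when no nearby metric has positive scalar curvature \cite{DK,Kr}. Such a maximum need not be global. For example, every simply connected Calabi-Yau threefold carries metrics of positive scalar curvature \cite{GL}.

We ask how far from $\grf$ one has to go before $\lambda$ becomes positive. Consider the following meanings of the word local:
\begin{enumerate}[i.]
\item\emph{(Smooth)} $\lambda\leq0$ on a $C^\infty$-neighborhood of $\grf$.
\item\emph{(Uniform)} $\lambda\leq0$ on a $C^0$-neighborhood of $\grf$.
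\item\emph{(Integral)} $\lambda(g)\leq0$ whenever $\int_M|g-\grf|_g^p\,dV_g$ is small.
\end{enumerate}
Dai-Wang-Wei \cite{DWW} proved i for simply connected manifolds with a parallel spinor. Haslhofer \cite[Thm.~A]{Ha} proved it, with a $C^{2,\alpha}$-neighborhood, for every linearly stable and integrable Ricci-flat metric. One can pass from i to ii by smoothing with the Ricci-DeTurck flow \cite{Si,KL}, compare \cite[Sec.~1]{Kr}. Smoothing is also available for bi-Lipschitz metrics with small gradient in $L^n$ \cite{CL}, and under an almost Euclidean entropy bound \cite{LNN}. The metrics in iii need not satisfy any of these conditions.

In this article, we use the Dirac operator to pass from i to iii. All metrics are smooth, and we make the following assumption throughout.

\begin{assumption}
$(M^n,\grf)$ is compact, connected and Ricci-flat, $n\geq3$, and $\lambda\leq0$ on a $C^\infty$-neighborhood of $\grf$.
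\end{assumption}

This is necessary for our conclusions. It holds under the hypotheses of \cite[Thm.~A]{Ha}, but we do not need integrability. We write
\begin{equation}
\mathsf d(g)=\int_M|g-\grf|_g^{n/2}\,dV_g .
\end{equation}

\begin{thmA}[Local maxima in $L^{n/2}$]
If $M$ is spin, then there is an $\eps>0$ such that $\lambda(g)\leq0$ for every metric $g$ with $\mathsf d(g)<\eps$. Equality holds only for Ricci-flat $g$.
\end{thmA}

On a small set, the metrics in Theorem A can be arbitrarily large and arbitrarily degenerate. There is no bound for their diameters or Sobolev constants. The theorem applies in particular if $g$ and $g^{-1}$ are close to $\grf$ and $\grf^{-1}$ in the usual space $L^{n-1}(\grf)$, since the integrand of $\mathsf d$ is at most $C(1+|g|^{n-1}+|g^{-1}|^{n-1})dV_{\grf}$.

For general $M$, we need a one-sided bound, whose constant is arbitrary.

\begin{thmB}[Arbitrary topology]
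For every $\Lambda<\infty$ there is an $\eps>0$ such that $\lambda(g)\leq0$ for every metric $g\geq\Lambda^{-1}\grf$ with $\mathsf d(g)<\eps$. Equality holds only for Ricci-flat $g$.
\end{thmB}

Thus, within any bi-Lipschitz class, it is enough that $g$ is close to $\grf$ in measure. Next, a scaling argument shows that Theorem A has the best possible exponent.

\begin{propC}[Sharpness]
In every dimension $n\geq6$ there is a spin manifold $(M,\grf)$ satisfying the Assumption, and a sequence of metrics $g_i$ of positive scalar curvature, with $\int_M|g_i-\grf|_{g_i}^pdV_{g_i}\to0$ for all $0<p<n/2$.
\end{propC}

We turn to the consequences. The first one extends \cite[Cor.~D]{Ha}.

\begin{corD}[Rigidity and volume gap]
A metric as in Theorem A or B with nonnegative scalar curvature is Ricci-flat. In particular, whether or not $M$ is spin, there is an $\eps>0$ such that every metric $g\geq\grf$ with $R_g\geq0$ is either Ricci-flat or satisfies $\vol(M,g)\geq\vol(M,\grf)+\eps$.
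\end{corD}

The second one covers all compact Ricci-flat manifolds known at present.

\begin{corE}[Special holonomy]
The conclusion of Theorem A holds for every compact manifold $(M,\grf)$, spin or not, whose universal cover carries a nonzero parallel spinor.
\end{corE}

Our results are related to the theorem of Gromov \cite{Gr} (see also \cite{Ba}) that lower scalar curvature bounds pass to $C^0$-limits. That theorem has recently been extended to weaker limits, see \cite{MY1,MY2} for dimension three and \cite{Le,SC} for higher dimensions. Statements of this kind do not decide our question, since metrics of positive scalar curvature could converge to $\grf$ without violating any lower bound in the limit. We have to determine the sign of $\lambda(g)$, although $\lambda(g)$ may be smaller than every power of $\mathsf d(g)$.

\begin{remark}
We do not know whether Theorem A holds for all non-spin manifolds, i.e.\ whether $\eps$ in Theorem B can be chosen independently of $\Lambda$. Our constants $\eps$ come from a compactness argument and are not effective. We also point out that the metrics in Proposition C collapse.
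\end{remark}

\begin{technical}
A Taylor expansion in $g-\grf$ is not available. Instead, we encode a map $M\to M$, an orthonormal frame and a test function for $\lambda$ in one tuple of spinors $\psi$. An excess $e$ measures how far $\psi$ is from describing an isometry onto a smooth reference metric, and the Lichnerowicz formula bounds $\lambda(g)$ by an expression of order $e^2$ (Proposition \ref{identity}). If $\lambda(g)>0$ and $\mathsf d(g)$ is small, then sections of small excess exist. This follows from Proposition \ref{compact}, which is where the exponent $n/2$ enters. We choose an almost minimizer of the excess and blow up. The weak limit is controlled by the second variation of $\lambda$. The energy lost in the limit gets a good sign once we correct $\psi$ by solving a Dirac equation, as in Witten's proof of the positive mass theorem \cite{Wi}. The main difficulty is that, without a Sobolev inequality, even terms of order zero can concentrate. This is dealt with in Lemma \ref{correction}.
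\end{technical}

Section \ref{secdirac} treats Dirac operators along sequences with $\mathsf d\to0$. Section \ref{secvar} introduces the excess, and Section \ref{secconc} removes concentration. The results stated above are proved in Section \ref{secmain}. Two constructions are postponed to the appendices.

\section{Dirac operators of weakly converging metrics}\label{secdirac}

From now on $g_0=\grf$. Let $E$ be a complex Dirac bundle over $(M,g_0)$, see \cite{LM}. Locally $E=S\otimes F$, where $S$ is the spinor bundle and $F$ has a unitary connection. (If $n$ is odd, Clifford multiplication may also involve a parallel involution of $F$. This plays no role below.) We identify the orthonormal frames of any metric $g$ with those of $g_0$ by the positive symmetric isometry, as in \cite{BG}. Keeping the connection on $F$, this makes $E$ a Dirac bundle for $g$.

Inner products are real unless stated otherwise. We write $c_j$ for Clifford multiplication by the vectors of an orthonormal frame. For an $E$-valued $1$-form $Z$ let $cZ=\sum c_jZ_j$, and let $Z^\perp$ be the part of $Z$ orthogonal to the section $\psi$ under consideration. Since $c$ is isometric on the remaining part,
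\begin{equation}\label{coercive}
|Z|^2\leq C\big(|cZ|^2+|Z^\perp|^2\big).
\end{equation}
The Lichnerowicz formula for $D=c\nabla$ gives
\begin{equation}\label{lich}
\tfrac14\lambda(g)\int|\psi|^2\leq\int\big|d|\psi|\big|^2+\tfrac14R|\psi|^2=\int|D\psi|^2-|(\nabla\psi)^\perp|^2-\langle\cK\psi,\psi\rangle .
\end{equation}
Here $\cK$ is symmetric and vanishes where $F$ is flat. Moreover $|\cK|\leq Ca^2$, where $a$ is the pointwise norm of $\mathrm{id}:(TM,g)\to(TM,g_0)$.

Now let $g_i$ be metrics with $\mathsf d(g_i)\to0$ and $\lambda(g_i)\geq0$. Assume that $F$ is flat or that $g_i\geq\Lambda^{-1}g_0$. Norms and volumes of objects with index $i$ refer to $g_i$. By \eqref{coercive} and \eqref{lich}, there is a $C_0\geq1$ such that for all $i$
\begin{equation}\label{apriori}
\norm{\psi}_{H^1(g_i)}\leq C_0\norm{(D\pm\ii)\psi}_{L^2(g_i)} .
\end{equation}
There are sets $G_i$ on which $g_i-g_0\to0$ uniformly and for which
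\begin{equation}\label{badset}
\int_{M\setminus G_i}(1+a_i^n)\,dV_{g_i}\to0 .
\end{equation}
As $dV_{g_0}\leq a_i^ndV_{g_i}$, the $g_0$-volume of $M\setminus G_i$ tends to zero as well.

To avoid passing to subsequences, we take all limits in $i$ along a fixed free ultrafilter. We write $s_i\wto s$ if $s_i$ is bounded in $L^2(g_i)$ and $1_{G_i}s_i$ converges weakly to $s$ in $L^2(g_0)$. The convergence is \emph{strong} if the norms converge too. Equivalently, $s_i\to s$ in measure and $\int_{A_i}|s_i|^2\to0$ whenever $\vol(A_i)\to0$. As usual, the $L^2$-product of a weakly and a strongly convergent sequence passes to the limit.

\begin{proposition}\label{compact}
There are a flat real line bundle $\mathbb L$ and measurable unit sections $\sigma_i$ of $\mathbb L$ with the following properties, where $E\otimes\mathbb L$ over $(M,g_i)$ is identified with $E$ by means of $\sigma_i$.
\begin{enumerate}[(a)]
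\item Every $H^1$-bounded sequence of sections $\psi_i$ of $E\otimes\mathbb L$ converges in measure to some $\psi\in H^1(E,g_0)$, and $\nabla\psi_i\wto\nabla\psi$.
\item Every smooth $\psi$ is such a limit, with $\psi_i\to\psi$ and $D\psi_i\to D\psi$ strongly.
\end{enumerate}
\end{proposition}

We will use the truncation $T_b\psi=\beta(|\psi|/b)\psi$, where $\beta$ is a smooth cutoff function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. It preserves $H^1$-bounds uniformly in $b$. By \eqref{badset}, sequences bounded in $L^\infty\cap H^1$ can be multiplied by fixed smooth functions and split into components in a local frame of $F$. This allows us to argue locally, with spinors. The only forms for which we control both $d$ and $d^*$ have about the middle degree, as in quasiconformal geometry \cite{DS,IM}.

\begin{lemma}\label{forms}
Let $\omega_i\wto\omega$ be $m$-forms bounded in $L^\infty\cap H^1$. If $m\geq\frac n2-1$, then $d\omega_i\wto d\omega$. If $|m-\frac n2|\leq1$, then $\omega_i\to\omega$ in measure and $\omega\in H^1$.
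\end{lemma}

\begin{proof}
Wedging with forms of complementary degree gives
\[
|\omega_i|_{g_0}dV_{g_0}\leq Ca_i^{n-m}dV_{g_i},\qquad|d\omega_i|_{g_0}dV_{g_0}\leq Ca_i^{n-m-1}|\nabla\omega_i|\,dV_{g_i}.
\]
Since $2(n-m-1)\leq n$, both integrals over $M\setminus G_i$ tend to zero by \eqref{badset}. This proves the first claim. If $|m-\frac n2|\leq1$, the same applies to $*_i\omega_i$. Thus $d\omega,d^*\omega\in L^2$, so $\omega\in H^1$. Moreover, $d\omega_i$ and $d{*_i}\omega_i$ are bounded in $L^1(g_0)$, and $*_0\omega_i-*_i\omega_i\to0$ in $L^1(g_0)$. Apply a parametrix for $d+d^*_{g_0}$. Operators of order $-1$ are compact on $L^1$ and operators of order $0$ are of weak type $(1,1)$. Hence $\omega_i$ converges in measure.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compact}]
We work with sections of $E$ until the last step. Steps 1--4 only use \eqref{apriori} and the convergence on compact sets. They therefore also apply to rescaled sequences with pointed limit $\mathbb R^n$, which we need in Step 5.

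\emph{Step 1: Convergence up to sign.} Let $v$ be the sum of highest weight vectors of the irreducible summands of the spin representation $S$. For $\psi\in S$ and $\gamma\in\mathrm{Spin}(n)$, let $f_\psi(\gamma)$ be the Hermitian product of $\gamma\psi$ and $v$. Then $f_\psi$ is real analytic, and vanishes identically only if $\psi=0$. The tensor products of two highest weight vectors have weight $(1,\dots,1,\pm1)$ or, if $n$ is even, $(1,\dots,1,0)$. They generate subrepresentations of $S\otimes S$ that occur in $\Lambda^m_{\mathbb C}$ with $|m-\frac n2|\leq1$. The projection $\psi\cdot\varphi$ of $\psi\otimes\varphi$ to their sum determines $f_\psi f_\varphi$.

For a tuple $\Psi=(\psi_a)$ put $\mathcal C(\Psi)=(\psi_a\cdot\psi_b)_{a,b}$. The analytic functions on $\mathrm{Spin}(n)$ have no zero divisors, so neither has the polarization of $\mathcal C$. Therefore
\[
|\mathcal C(\Psi)-\mathcal C(\Psi')|\geq c\,|\Psi-\Psi'|\,|\Psi+\Psi'|,
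\]
and $\Psi\otimes_{\mathbb R}\Psi$ is a Lipschitz function of $\mathcal C(\Psi)$. By Lemma \ref{forms} and truncation, $\psi_i\otimes_{\mathbb R}\varphi_i$ converges in measure for any two $H^1$-bounded sequences. If they are also bounded in $L^\infty$, the limit is in $H^1_{\mathrm{loc}}$.

Let $A$ be the essential union of the sets $\{\lim|\psi_i|>0\}$. Divide $A$ into countably many measurable pieces, on each of which some real component $u_i$ of some sequence bounded in $L^\infty\cap H^1$ has $\lim|u_i|>0$. Put $\tilde\sigma_i=\pm1$ according to the sign of $u_i$ on that piece, and $\tilde\sigma_i=1$ off $A$. Then for every $H^1$-bounded sequence, $\tilde\sigma_i\psi_i$ converges in measure. The limit $\psi$ vanishes off $A$ and is approximately differentiable almost everywhere. Let $\cD$ be the space of these limits. Derivatives of its elements are understood as approximate derivatives. Define $W$ by
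\[
\tilde\sigma_i\nabla\psi_i\wto\nabla\psi+W .
\]

\emph{Step 2: Two identities.} Let $(\psi,W)$ and $(\varphi,W')$ come from two sequences of spinors. We claim that almost everywhere
\begin{gather}
b(W_j,\varphi)+b(\psi,W'_j)=0,\label{leib1}\\
\sum\nolimits_j\big(\langle c_j\gamma W_j,\varphi\rangle+\langle c_j\gamma\psi,W_j'\rangle\big)=0,\qquad\gamma\in\{1,c_1,\dots,c_n\},\label{leib2}
\end{gather}
where $b$ is any $\mathrm{Spin}(n)$-invariant real bilinear form. We may assume that the sequences are bounded. Let $u_i=b(\psi_i,\varphi_i)\to u$, and let $\omega_i\to\omega$ be one of the forms in $\mathcal C(\psi_i,\varphi_i)$. Apply Lemma \ref{forms} to $\omega_i$, to $u_i\omega_i$ and to their Hodge duals. It shows that $\alpha=du-\lim du_i$ satisfies $\alpha\wedge\omega=0$ and $\alpha\wedge*\omega=0$. So $\alpha=0$ wherever $(\psi,\varphi)\neq0$, which is \eqref{leib1}. Next, apply Lemma \ref{forms} to the Hodge duals of the $1$-form $\langle c_j\psi_i,\varphi_i\rangle$ and of the $2$-form $\langle c_jc_k\psi_i,\varphi_i\rangle$, $j\neq k$. This gives \eqref{leib2}, the term with $c_j=\gamma$ being covered by \eqref{leib1}.

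\emph{Step 3: The limit operator.} The bounded elements of $\cD$ can be multiplied by local smooth endomorphisms of $F$. So the $L^2$-closure of $\cD$ consists of the sections of a measurable subbundle, locally of the form $\mathcal S\otimes F$. Let $\eta$ be a bounded, compactly supported section of its orthogonal complement, and solve $(D+\ii)\varphi_i=\tilde\sigma_i1_{G_i}\eta$. Pairing with $\ii\varphi_i$ shows that $\norm{\varphi_i}_{L^2}\to0$. Hence $\varphi=0$ and $cW'=\eta$. By \eqref{leib2}, $\eta$ is orthogonal to $c_k\mathcal S\otimes F$. Thus $\mathcal S$ is a Clifford submodule, and so $\mathcal S=S$ on $A$.

Now \eqref{leib1} shows that $W_j=\xi_j\psi$ on $A$, with skew-Hermitian endomorphisms $\xi_j$ of $S$ that do not depend on the sequence. Then \eqref{leib2} reads $\sum_j[c_j\gamma,\xi_j]=0$. For $P=\sum c_j\xi_j=\sum\xi_jc_j$ this yields
\[
2\xi_k=-(c_kP+Pc_k),\qquad 2P=nP-\sum\nolimits_kc_kPc_k .
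\]
The map $P\mapsto nP-\sum c_kPc_k$ multiplies a Clifford monomial of degree $m$ by $2m$ if $m$ is odd, and by $2(n-m)$ if $m$ is even. For odd $n$, the odd monomials already span $\mathrm{End}(S)$. So in all cases $P$ has degree one, and $\xi_k$ is a scalar. Since $S$ has a nondegenerate invariant complex bilinear form, \eqref{leib1} forces $\xi_k=0$. Thus $W=0$ on $A$.

In particular $\nabla\psi\in L^2$. By Step 1 and truncation, any two real components $u,v$ of elements of $\cD$ satisfy
\begin{equation}\label{product}
uv\in W^{1,1}_{\mathrm{loc}},\qquad d(uv)=u\,dv+v\,du,\qquad|u|\in H^1_{\mathrm{loc}}.
\end{equation}
Hence $D$ is symmetric on $\cD$. Solving $(D\pm\ii)\psi_i=\tilde\sigma_i1_{G_i}\eta$ shows that $D\pm\ii$ maps $\cD$ onto $L^2(A;E)$. So $D$ is self-adjoint on $L^2(A;E)$ with domain $\cD$, and it satisfies \eqref{apriori}.

\emph{Step 4: Either $A$ is null, or it is everything and the signs do not branch.} By \eqref{product} and self-adjointness, $\cD$ is invariant under smooth, compactly supported, real linear endomorphisms of $E$. We also have, in the sense of distributions,
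\begin{equation}\label{flat}
d(u\,dv)=du\wedge dv .
\end{equation}
Indeed, if $u,v$ are bounded, then $\tilde v=uv/\max(|u|,s)$ is in $H^1_{\mathrm{loc}}$. Letting $s\to0$ in $d\big((|u|-s)_+d\tilde v\big)=1_{\{|u|>s\}}du\wedge dv$ gives \eqref{flat}. The general case follows by truncation.

Let $X$ be a smooth, compactly supported vector field, and let $\psi\in\Dom D^2$. By \eqref{product} and \eqref{flat},
\[
\int\langle\nabla_X\psi,D\varphi\rangle=\int\langle\nabla_XD\psi+[D,\nabla_X]\psi,\varphi\rangle\qquad\text{for all }\varphi\in\cD,
\]
where $[D,\nabla_X]$ is of first order. So $\nabla_X\psi\in\cD$. By induction, the derivatives of order less than $l$ of any $\psi\in\Dom D^l$ lie locally in $\cD$. Those of order at most $l$ are bounded in $L^2_{\mathrm{loc}}$ by $\norm\psi_l:=\norm{(D+\ii)^l\psi}_{L^2}$. Take $l=n+2$ and apply the Sobolev inequality repeatedly to the absolute values of the components. Locally, we get
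\[
|\psi|\leq C\norm\psi_{l-1},\qquad|\nabla\psi|+|\nabla^2\psi|\leq C\norm\psi_l,
\]
and $|\psi|$ is Lipschitz with constant $C\norm\psi_l$.

Let $O$ be the open set where $|\psi|>0$ for some $\psi\in\Dom D^l$. It agrees with $A$ up to a null set. Near a point of $O$, choose a component $u$ with $|u|$ bounded below, and let $\mathsf s=u/|u|$. By \eqref{product}, multiplication by $\mathsf s$ commutes with $\nabla$ and turns elements of $\cD$ into ordinary $H^1$-sections. Two such signs differ by a locally constant factor.

We claim that $O$ is empty or everything. Let $x(s)$, $0\leq s\leq1$, be an integral curve of some $X$ which lies in $O$ for $s<1$. Continue $\mathsf s$ along the curve, and let $v(s)$ be a parallel unit section. Define $e_s\in\Dom D^l$ by $(e_s,\psi)_l=\langle\mathsf s\psi(x(s)),v(s)\rangle$. We can choose $v$ such that $e_0\neq0$. Since this functional is bounded for $\norm\cdot_{l-1}$, we have $e_s\in\Dom D^{l+1}$. The bound for second derivatives shows that $e_s$ is differentiable in $s$, and
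\[
\tfrac d{ds}\norm{e_s}_l^2=2(e_s,\nabla_Xe_s)_l\geq-C\norm{e_s}_l^2 .
\]
Here we used that $\nabla_X+\frac12\div X$ is skew and that $[(D+\ii)^l,\nabla_X]$ has order $l$. So $\norm{e_s}_l$ stays bounded below. By the Lipschitz bound $x(1)\in O$, which proves the claim.

\emph{Step 5: $A$ is not null.} By the maximal inequality, there are points $y_i$ with
\[
\sup_{r\leq1}\ r^{-n}\int_{B(y_i,r)}|g_i-g_0|_{g_i}^{n/2}dV_{g_i}\to0,
\]
where balls refer to $g_0$. So for any $r_i\to0$, Steps 1--4 apply to $(M,r_i^{-2}g_i,y_i)$, with limit $\mathbb R^n$ and with the same $C_0$. Put
\[
q_i(r)=\sup\Big\{r^{-n}\int_{B(y_i,r)}\min(|\psi|^2,1)\,dV_{g_0}\ ;\ r^2\norm{\nabla\psi}^2_{L^2(g_i)}+\norm\psi^2_{L^2(g_i)}\leq r^n\Big\}.
\]
Note that $q_i(2r)\geq2^{-n}q_i(r)$. Fix a smooth $\psi_*\neq0$ supported in the unit ball of $\mathbb R^n$, with $|\psi_*|\leq1$ and $C_0\norm{\psi_*}_{H^1}\leq\frac12$, and let $2q=\int|\psi_*|^2$. For each large $i$ we have $\liminf_{r\to0}q_i(r)>q$, because $g_i$ is smooth and $g_i(y_i)$ is close to $g_0(y_i)$.

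Suppose that $A$ is null. Then $q_i(r)\to0$ for each fixed $r$. So the smallest dyadic radius $r_i$ with $q_i(r_i)<q$ tends to zero. As $q_i(r_i)\geq2^{-n}q$, the set $A$ of the rescaled sequence is not null. By Step 4 it is all of $\mathbb R^n$, and there is a global sign $\mathsf s$. The solutions of $(D+\ii)\psi_i=\tilde\sigma_i\mathsf s1_{G_i}(D+\ii)\psi_*$ have $H^1$-norm at most $1$ for large $i$, and $\tilde\sigma_i\mathsf s\psi_i\to\psi_*$. Thus $\lim q_i(r_i)\geq2q$, a contradiction.

\emph{Step 6: Conclusion.} The local signs $\mathsf s$ define a flat line bundle $\mathbb L$ on $M$, and the functions $\tilde\sigma_i\mathsf s$ define unit sections $\sigma_i$. Locally $E\otimes\mathbb L=E$, so (a) follows from Steps 3 and 4 by truncation and localization. For (b), solve $(D+\ii)\psi_i=1_{G_i}(D+\ii)\psi$. By (a) the limit is $\psi$. Since $\norm{\psi_i}_{L^2}^2+\norm{D\psi_i}_{L^2}^2\to\norm{\psi}_{L^2}^2+\norm{D\psi}_{L^2}^2$, the convergence is strong.
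\end{proof}

\section{The variational structure}\label{secvar}

Let $K$ be the kernel of the Lichnerowicz Laplacian $\Delta^L$ of $g_0$. Its elements are divergence free and have constant trace. Put $N=\ker\div\cap K^\perp$. Every symmetric $2$-tensor is the sum of an element of $N$, an element of $K$ and a Lie derivative of $g_0$. We recall two formulas from \cite[Sec.~2 and Lem.~4.2]{Ha}. If $\div h=0$, then
\[
\lambda''(g_0)[h,h]=\frac1{2\vol(M)}\int\langle h,\Delta^Lh\rangle,
\]
and the ground state of $g_0+sh$, normalized to have squared norm $\vol(M,g_0)$, is
\begin{equation}\label{ground}
w_s=1-\tfrac s4\tr h+O(s^2).
\end{equation}
By the Assumption and ellipticity,
\begin{equation}\label{stable}
\lambda''(g_0)[h,h]\leq-c\norm h_{H^1}^2\qquad\text{for all }h\in N .
\end{equation}

The following family replaces the premoduli space, which may be singular. It is constructed in Appendix \ref{appfamily}.

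\begin{lemma}\label{family}
There is a smooth family of metrics $\bar g_t=g_0+t+O(|t|^2)$, defined for small $t\in K$, such that $\bar\lambda(t)=\lambda(\bar g_t)$ and $\rr(t)=\norm{\Rc_{\bar g_t}}_{C^1}$ satisfy
\begin{equation}\label{famest}
\bar\lambda\leq0,\qquad|\nabla^2\bar\lambda|\leq C|t|,\qquad\rr^2+|\nabla\bar\lambda|^2\leq C|t||\bar\lambda| .
\end{equation}
The scalar curvature of $\bar g_t$ has the form $\bar R=\bar\lambda+\div X_t+O(\rr^2)$ with $\norm{X_t}_{C^1}\leq C\rr$.
\end{lemma}

Fix a small radius $r$, cover $M$ by finitely many $g_0$-balls $B_\alpha$ of radius $r$, and let $S_\alpha$ be the spinor bundle of $5B_\alpha$. The next lemma is a variant of the construction of universal connections by Narasimhan-Ramanan \cite{NR}. It is proved in Appendix \ref{appmodel}.

\begin{lemma}\label{model}
There are $\bp_\alpha\in C_c^\infty(B_\alpha;S_\alpha\otimes\mathbb C^m)$, depending smoothly on $t$, such that $\bp=(\bp_\alpha)$ satisfies
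\begin{equation}\label{orth}
\langle\gamma\bp,\bp\rangle=\gamma_0,\qquad\langle\gamma\bar\nabla\bp,\bp\rangle=0
\end{equation}
for every even real Clifford element $\gamma$ with scalar part $\gamma_0$. Here $\bar\nabla$ is the connection of $\bar g_t$. Moreover, the spinors in $\bp$ can be divided into groups whose norms define an embedding of $M$ into a Euclidean space.
\end{lemma}

We regard $\bp$ as a section of a Dirac bundle $E=\bigoplus E_\alpha$. In the setting of Theorem A (case A), we take $E_\alpha=S\otimes\mathbb C^m$. In the setting of Theorem B (case B), we take for $E_\alpha$ a sum of copies of the complexified Clifford bundle, with the connection on $F$ changed so that it is flat over $5B_\alpha$. With enough copies, $S_\alpha\otimes\mathbb C^m$ is a parallel summand of $E_\alpha$ there.

Let $g$ be one of the metrics $g_i$, or a metric smoothly close to $g_0$. Constants will not depend on $g$ or $t$. For $x\in M$, put
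\[
\cM_x=\{p\,\bp(y)\}\subset E_x .
\]
Here $p:E_y\to E_x$ runs through the maps induced by sending a spin frame of $\bar g_t$ at $y$ to a spin frame of $g$ at $x$. In case A, we allow all $y\in M$ and put $\cM_x'=\cM_x$. In case B, we require $d(x,y)<3r$, where $d$ is the distance of $g_0$. Then $p$ is to be read as $g_0$-parallel transport along the short geodesic followed by an element of $\mathrm{Spin}(T_xM)$, and $\cM'_x$ is the part of $\cM_x$ where $d(x,y)\leq r$.

By Lemma \ref{model}, the map $(y,p)\mapsto p\bp(y)$ is an embedding into the unit sphere. The submanifolds $\cM_x$ are locally preserved by parallel transport, and they are annihilated by $\cK$. For $w\in E_x$ near $\cM_x$, write
\[
w=p\,\bp(\phi)+\nu,\qquad\phi\in M,\quad\nu\perp\cM_x,
\]
and let $\theta:(T_xM,g)\to(T_\phi M,\bar g_t)$ be the isometry covered by $p^{-1}$. Fix a cutoff function $\chi(w)$ that is supported where these are defined and equals $1$ near $\cM'$. We take it to be a function of $|\nu|$ and, in case B, of $d(x,\phi)$. Define
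\[
H_X(w)=\chi\,p\,\bar\nabla_{\theta X}\bp(\phi),\qquad\hat\rho(w)=\dist(w,\cM'_x),\qquad\rho=\min(\hat\rho,|w|).
\]
In terms of spin frames, these objects are independent of $g$. They are equivariant under $w\mapsto-w$, so they make sense on $E\otimes\mathbb L$ as well. The \emph{excess} $e(t,\psi)\geq0$ of an $H^1$-section $\psi$ is given by
\begin{equation}
\Xi=\nabla\psi-H(\psi),\qquad e(t,\psi)^2=|\bar\lambda(t)|+\int_M\big(|\Xi|^2+\rho(\psi)^2\big)dV_g .
\end{equation}

To see its meaning, evaluate $\phi,p,\theta,\nu$ along $\psi$, and put $k=d\phi-\theta$ and $\Gamma=p^{-1}\nabla p$. Where $\chi=1$, we have
\begin{equation}\label{split}
\Xi=\nabla\nu+p\big(\Gamma\cdot\bp+\bar\nabla_k\bp\big).
\end{equation}
Since $H$ is tangent to $\cM$, we have $d\nu(H)=O(|\nu|)$. It follows that
\begin{equation}\label{parts}
|\nabla\nu|+|k|+|\Gamma|\leq C(|\Xi|+\rho).
\end{equation}
This estimate holds on the whole support of $\chi$, because $\rho$ is bounded below where $0<\chi<1$. For a vector field $X$ on $M$, it implies
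\begin{equation}\label{divergence}
\big|\div_g(\theta^{-1}X(\phi))-(\div_{\bar g_t}X)(\phi)\big|\leq C(|\Xi|+\rho)\,(|X|+|\bar\nabla X|)(\phi).
\end{equation}

\begin{proposition}[Expansion of the energy]\label{identity}
There are a linear form $\ell(w)$ and a function $V(w)$ such that, for every $H^1$-section $\psi$,
\begin{equation}\label{expansion}
\int\big|d|\psi|\big|^2+\tfrac14R_g|\psi|^2=\int|c\Xi|^2-|\Xi^\perp|^2+\ell(\psi)\Xi+V(\psi)+\tfrac14\chi\bar R(\phi).
\end{equation}
They are smooth in $(t,w)$. Near $\cM'$ they depend on $g$ only through a term $-\langle\cK w,w\rangle$ in $V$. Moreover,
\begin{equation}\label{lV}
|\ell|\leq C(\rho+\rr),\qquad|V|\leq C(\rho^2+\rr\rho).
\end{equation}
\end{proposition}

\begin{proof}
Consider the symmetric bilinear form and the vector field
\[
\cB(Z,Z')=\sum_{j\neq k}\langle c_jZ_j,c_kZ_k'\rangle,\qquad Y_k(w)=2\sum_{j:\,j\neq k}\langle c_jH_j(w),c_k\nu(w)\rangle .
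\]
Note that $\cB(Z,Z)=|cZ|^2-|Z|^2$. Since $H(w)\perp w$, we have $|d|\psi||^2=|\Xi|^2-|\Xi^\perp|^2$. Insert $\nabla\psi=H+\Xi$ in \eqref{lich} and subtract $\int\div Y(\psi)=0$. This gives \eqref{expansion} with
\begin{align*}
\ell\,\Xi&=2\cB(H,\Xi)-\sum dY_k(\Xi_k),\\
V&=\cB(H,H)-\sum dY_k(H_k)-\langle\cK w,w\rangle-\tfrac14\chi\bar R(\phi).
\end{align*}
In case B, $V$ contains one more term, which comes from the dependence of $\chi$ on $x$. It is bounded because $g\geq\Lambda^{-1}g_0$, and it vanishes where $\rho$ is small.

To prove \eqref{lV}, it suffices to show that $\ell=O(\rr)$, $V=0$ and $dV=O(\rr)$ on $\cM'$. By equivariance, we can take $g=\bar g_t$ and $w=\bp(x)$. There $\ell\,\Xi=2\cB(H,\Xi^{\mathrm{tan}})$. The tangent space of $\cM_x$ is spanned by the vectors $\gamma\bp$ with $\gamma\in\mathfrak{spin}(n)$ and the vectors $\bar\nabla_l\bp$. The former do not contribute, by \eqref{orth}. For $j\neq k$, differentiate $\langle c_j\bar\nabla_j\bp,c_k\bp\rangle=0$ in the direction $l$ and $\langle c_j\bar\nabla_l\bp,c_k\bp\rangle=0$ in the direction $j$. Subtracting gives
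\[
2\langle c_j\bar\nabla_j\bp,c_k\bar\nabla_l\bp\rangle=\langle c_jR^S_{jl}\bp,c_k\bp\rangle ,
\]
where $R^S$ is the spinorial curvature. The right side vanishes for $j=k$, and $\sum_jc_jR^S_{jl}=\frac12\sum_j\Rc_{lj}c_j$. Hence
\[
\sum_{j:\,j\neq k}\langle c_j\bar\nabla_j\bp,c_k\bar\nabla_l\bp\rangle=\tfrac14\Rc_{kl}.
\]
So $\ell(\bp)$ is linear in $\Rc_{\bar g_t}$, with smooth coefficients. Taking the trace gives $\cB(H,H)=\frac14\bar R$. As $Y$ vanishes on $\cM$, we get $V(\bp)=0$. Finally, differentiate \eqref{expansion} along $\psi=\bp+s\zeta$ at $s=0$:
\[
\int\tfrac12\bar R\langle\bp,\zeta\rangle=\int\ell(\bp)\big(\bar\nabla\zeta-dH(\zeta)\big)+dV(\zeta)+\tfrac14d\bar R(d\phi(\zeta)).
\]
Since $\zeta$ is arbitrary, an integration by parts shows that $|dV|\leq C\rr$ at $\bp$.
\end{proof}

By Lemma \ref{family} and \eqref{divergence}, $\int\chi\bar R(\phi)=\bar\lambda\int\chi+O(\rr^2+\rr e)$. Moreover $\rr\leq C|t|^{1/2}e$. Thus
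\begin{equation}\label{main}
\tfrac{\lambda(g)}4\int|\psi|^2\leq\tfrac{\bar\lambda(t)}4\int\chi+\int\Big(|c\Xi|^2-|\Xi^\perp|^2+\ell\,\Xi+V\Big)+C|t|^{1/2}e^2\leq Ce^2 .
\end{equation}

\section{Removing concentration}\label{secconc}

The next lemma is our substitute for a Sobolev inequality. Its proof follows the idea of Allard's strong constancy lemma \cite{Al}.

\begin{lemma}\label{FK}
There are constants $\delta_0>0$ and $C<\infty$ with the following property. Let $\psi\in H^1$, and let $v\geq0$ be a bounded $H^1$-function that vanishes where $\hat\rho(\psi)>2\delta_0$. If $m=\vol\{v>0\}\leq\delta_0$, then
\[
\int v\leq Cm^{1/n}\int|dv|+C\int v|\Xi| .
\]
\end{lemma}

\begin{proof}
Let $\mu=\phi_*(v1_{\{|\Xi|\leq1\}}dV_g)$. By \eqref{parts} and the area formula, $\mu$ is concentrated on a set of volume at most $Cm$. Multiply \eqref{divergence} by $v$ and integrate by parts. If $\tilde\mu$ denotes $\mu$ times a cutoff function in a chart, we obtain $\nabla\tilde\mu=\mathsf F+\div\,\mathsf E$ on $\mathbb R^n$. Here $\mathsf E$ and $\mathsf F$ are measures of total mass
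\[
\norm{\mathsf E}\leq C\int v(|\Xi|+\rho),\qquad\norm{\mathsf F}\leq C\int|dv|+v(1+|\Xi|).
\]
Let $b_s$ be the normalized indicator function of the ball of radius $s$. The Dirac mass minus $b_s$ is the divergence of $J_s=c_nx\,(|x|^{-n}-s^{-n})_+$. Therefore
\[
\tilde\mu-b_s*\tilde\mu=J_s*\mathsf F+\nabla J_s*\mathsf E .
\]
We have $\norm{J_s}_{L^1}\leq Cs$, and convolution with $\nabla J_s$ is of weak type $(1,1)$ uniformly in $s$.

Tile $\mathbb R^n$ by cubes $Q$ of diameter $s=C'm^{1/n}$. If $C'$ is large, the density of $\tilde\mu$ vanishes on at least half of each cube. On that half, the left side is at most $-cs^{-n}\tilde\mu(Q)$. The weak type estimate gives
\[
\tilde\mu(Q)\leq C(|\mathsf E|+s|\mathsf F|)(Q^*),
\]
where $Q^*$ is the $2s$-neighborhood of $Q$. Sum over cubes and charts, and use $\int v\leq\norm\mu+\int v|\Xi|$. For small $\delta_0$, the terms $\int v\rho$ and $s\int v$ can be absorbed.
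\end{proof}

Let $g_i$ be as in Section \ref{secdirac} and let $0<\eps_i\to0$. We call a sequence $(t_i,\psi_i)$ \emph{admissible} if $t_i\to0$, $\psi_i\to\bp$ in measure and $e(t_i,\psi_i)=O(\eps_i)$. Here the $\psi_i$ are sections of $E\otimes\mathbb L$, and $\bp$ is taken at $t=0$. The \emph{blow-up} of the sequence is the weak limit
\[
z=(\Xi_\infty,\nu_\infty)\qquad\text{of}\qquad\eps_i^{-1}\big(\Xi_i,\chi\nu(\psi_i)\big).
\]
By \eqref{parts}, $\chi\nu(\psi_i)/\eps_i$ is bounded in $H^1$. So by Proposition \ref{compact}, it converges in measure, $\nu_\infty\in H^1$, and $\rho(\psi_i)/\eps_i\to|\nu_\infty|$ in measure.

\begin{lemma}[Correction]\label{correction}
Let $(t_i,\psi_i)$ be admissible. Then there is an admissible sequence $(t_i,\psi_i')$ with the same blow-up, such that $\norm{\psi'_i-\psi_i}_{L^2}=O(\eps_i)$ and such that $c\Xi_i'/\eps_i$ and $\rho(\psi_i')/\eps_i$ converge strongly.
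\end{lemma}

\begin{proof}
We drop the index $i$.

\emph{Step 1: A preliminary cutoff.} Let $\xi$ be a cutoff function of $\hat\rho(\psi)$, equal to $1$ for $\hat\rho\leq\delta_0$ and to $0$ for $\hat\rho\geq2\delta_0$. The transition set has volume $O(\eps^2)$. On it $|d\xi|\leq C(1+|\Xi|)$, so $\int|d\xi|=O(\eps^2)$.

In case B, we first control the function $d=d(x,\phi)$. Put $U(s)=\eps^2+\int_{\{d>s\}}\xi$. Then $U(r/4)\to0$. For $s\geq r/4$ and $h\leq1$, Lemma \ref{FK} applied to $\xi\min(1,(d-s)_+/h)$ gives
\[
U(s+h)\leq C_1h^{-1}U(s)^{1+1/n}+C_1\eps^2 .
\]
As long as $U\geq4C_1\eps^2$, a step of length $h=4C_1U^{1/n}$ halves $U$. The sum of these lengths tends to zero. Thus $U(r/3)=O(\eps^2)$.

In both cases, we now replace $\psi$ by $\xi\psi$. Since $|\psi|\leq C\rho$ where $\xi<1$, this changes $\psi$ by $O(\eps)$ in $L^2$. It preserves admissibility and the blow-up. The new section, again called $\psi$, is bounded. Let $\Omega=\{\psi\neq0\}$. Outside a subset of volume $O(\eps^2)$, we have $\hat\rho\leq\delta_0$ and $\rho=|\nu|$ on $\Omega$. On that subset $|d\rho|\leq C(1+|\Xi|)$. So $\rho/\eps$ is bounded in $H^1$. From now on, $\xi$ refers to the new section.

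\emph{Step 2: Concentration needs amplitude $1/\eps$.} Let $u$ be a sequence of functions that is bounded in $H^1$ and satisfies $|u|\leq\delta/\eps$. We claim that
\begin{equation}\label{amplitude}
\lim\int_{A\cap\Omega}u^2\leq C\delta^2\qquad\text{whenever }\vol(A)\to0,
\end{equation}
with $C$ independent of $u$ and $\delta$. Choose $b\to\infty$ with $b^2\vol(A)\to0$, and let $v=\xi\,(|u|-b)_+^2$. Then $\vol\{v>0\}\to0$, the integral $\int|dv|$ is bounded, and $\int v|\Xi|\leq C\delta(\int v)^{1/2}$. Lemma \ref{FK} gives $\lim\int v\leq C\delta^2$. As $\Omega\cap\{\xi<1\}$ has volume $O(\eps^2)$, the claim follows.

\emph{Step 3: The concentration set.} Call a sequence of functions $v:M\to[0,1]$ \emph{cheap} if $\norm v_{H^1}=O(\eps)$. By \eqref{amplitude}, the numbers
\[
m(v)=\lim\eps^{-2}\vol(\Omega\cap\{v=1\})
\]
have a finite supremum $m^*$ over all cheap sequences. The maximum of two cheap sequences is cheap. So there are cheap sequences $v^1\leq v^2\leq\dots$ with $m(v^j)\to m^*$. Let $\Sigma=\Omega\cap\{v^j=1\}$, where $j=j(i)\to\infty$ so slowly that $\eps^{-2}\vol(\Sigma)\to m^*$. Since $m(\max(v,v^j))\leq m^*$, we get for every $H^1$-bounded $u$ and every $\delta>0$
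\begin{equation}\label{maximal}
\vol\big((\Omega\setminus\Sigma)\cap\{|u|\geq\delta/\eps\}\big)=o(\eps^2).
\end{equation}
For fixed $j$, the sequence $\omega^j=(2v^j-1)_+\psi/\eps$ is bounded in $H^1$. It vanishes outside a subset of $\Omega$ whose volume tends to zero. By \eqref{maximal},
\begin{equation}\label{approx}
\lim_{j\to\infty}\lim_i\ \norm{\omega^j-1_\Sigma\psi/\eps}_{L^2}=0 .
\end{equation}

\emph{Step 4: The Dirac equation.} Let $\beta=1_{G\cap\Omega}\,c\Xi_\infty$. This sequence converges strongly to $c\Xi_\infty$. Solve
\[
(D+\ii)\zeta=f:=\eps^{-1}\big(c\Xi+1_\Sigma(cH(\psi)+\ii\psi)\big)-\beta .
\]
The right side vanishes off $\Omega$, and $f\wto0$. By \eqref{apriori} and Proposition \ref{compact}, $\zeta$ is bounded in $H^1$, $\zeta\to0$ in measure and $\nabla\zeta\wto0$. We claim that
\begin{equation}\label{eta}
\eta:=\zeta-1_\Sigma\psi/\eps\to0\quad\text{strongly}.
\end{equation}
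Let $(D-\ii)\vartheta=\eta$. Then $\vartheta$ is bounded in $H^1$, and
\[
\norm\eta_{L^2}^2=I(\vartheta),\qquad I(\vartheta):=(f,\vartheta)-\big(1_\Sigma\psi/\eps,(D-\ii)\vartheta\big).
\]
Split $\vartheta=\vartheta'+\vartheta''$ with $\vartheta'=T_{\delta/\eps}\vartheta$.

The part $\vartheta''$ vanishes outside $\{|\vartheta|\geq\delta/\eps\}$. So by \eqref{maximal}, $I(\vartheta'')$ changes by $o(1)$ if we drop $\beta$ and replace $1_\Sigma$ by $1$ in both terms. This turns $f$ into $(D+\ii)\psi/\eps$, and the two terms cancel. Hence $I(\vartheta'')\to0$.

The part $\vartheta'$ converges in measure, and its $H^1$-norm is bounded independently of $\delta$. Since $f\wto0$, \eqref{amplitude} gives $\lim|(f,\vartheta')|\leq C\delta$. It also gives
\[
\lim\big|\big(\omega^j,(D-\ii)\vartheta'\big)\big|=\lim\big|\big((D+\ii)\omega^j,\vartheta'\big)\big|\leq C_j\delta .
\]
Let first $\delta\to0$ and then $j\to\infty$. By \eqref{approx}, this proves \eqref{eta}.

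Finally, put $\psi'=\psi-\eps\zeta$. We have $\Xi'-\Xi=-\eps\nabla\zeta+O(\eps|\zeta|)$, so $\psi'$ is admissible and has the same blow-up. Moreover,
\[
\psi'=1_{M\setminus\Sigma}\,\psi-\eps\eta,\qquad D\psi'=1_{M\setminus\Sigma}\,cH(\psi)+\eps\beta+\ii\eps\eta .
\]
The maps $H$ and $\rho$ are Lipschitz and vanish at $0$. Therefore
\[
c\Xi'/\eps=\beta+O(|\eta|),\qquad\rho(\psi')/\eps=1_{\Omega\setminus\Sigma}\,\rho(\psi)/\eps+O(|\eta|).
\]
The first sequence converges strongly. The second one does not concentrate, as one sees by applying \eqref{maximal} to $\rho/\eps$ and \eqref{amplitude} to $\min(\rho,\delta)/\eps$, and letting $\delta\to0$. So it converges strongly too.
\end{proof}

\section{Local maxima, sharpness and rigidity}\label{secmain}

\begin{proof}[Proof of Theorems A and B]
It suffices to prove the inequality $\lambda\leq0$. Indeed, the conditions $\mathsf d(g)<\eps$ and $g>(2\Lambda)^{-1}g_0$ are open. A metric with $\lambda(g)=0$ is then a critical point of $\lambda$, hence Ricci-flat \cite{Pe}.

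Suppose that $\mathsf d(g_i)\to0$ and $\lambda_i=\lambda(g_i)>0$, with $g_i\geq\Lambda^{-1}g_0$ in case B. We reach a contradiction in three steps:
\begin{enumerate}[i.]
\item There is a sequence whose excess $\eps_i\to0$ is almost minimal.
\item Its blow-up is a limit of smooth infinitesimal variations.
\item The excess can be decreased by an arbitrarily large factor.
\end{enumerate}

\emph{Proof of i.} Let $\psi_i^0\to\bp$ be given by Proposition \ref{compact}(b), and take $t=0$. Then $\rho\to0$ and $c\Xi\to0$ in $L^2$, while $\Xi$ is bounded in $L^2$. By \eqref{main}, \eqref{lV} and \eqref{coercive}, we get $e(0,\psi_i^0)\to0$. Put $\kappa_i=e(0,\psi_i^0)^{1/2}$. By \eqref{main}, $0<\lambda_i\leq C\kappa_i^4$. In the spirit of \cite{Ek}, choose $(t_i,\psi_i)$ such that
\[
e(t,\psi)+\kappa_i\big(|t|+\norm{\psi-\psi_i^0}_{L^2}\big)
\]
is within $\kappa_i\sqrt{\lambda_i}$ of its infimum. Then $t_i\to0$, $\psi_i\to\bp$ strongly, and $\eps_i:=e(t_i,\psi_i)\to0$. By \eqref{main} again, $\lambda_i\leq C\eps_i^2$. Consequently
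\begin{equation}\label{minimal}
|t_i'-t_i|+\norm{\psi_i'-\psi_i}_{L^2}=O(\eps_i)\quad\Longrightarrow\quad\lim\frac{e(t_i',\psi_i')}{\eps_i}\geq1 .
\end{equation}

\emph{Proof of ii.} Let $z=(\Xi_\infty,\nu_\infty)$ be the blow-up of $(t_i,\psi_i)$. For smooth $h,\zeta$ and $\tau\in K$, let $\mathsf L(h,\zeta,\tau)$ be the derivative at $s=0$ of $(\Xi,\nu)$, computed for the metric $g_0+sh$, the section $\bp+s\zeta$ and the parameter $t=s\tau$. The map $\mathsf L$ is linear. We claim that $z$ lies in the $L^2$-closure of the elements $\mathsf L(h,\zeta,0)$.

By \eqref{parts}, the restrictions of $k_i/\eps_i$ and $\Gamma_i/\eps_i$ to $\{\chi>0\}$ have weak limits $k$ and $\Gamma$. Here we identify $T_{\phi_i}M$ with $T_xM$ by $\theta_i$. By \eqref{split} and Proposition \ref{compact},
\[
\Xi_\infty=\nabla\nu_\infty+\Gamma\cdot\bp+\nabla_k\bp,
\]
and $\nu_\infty$ is normal to $\cM$ at $\bp$. Since $d^\nabla d\phi_i=0$, we have $d^\nabla k_i=-d^\nabla\theta_i=\mathsf A\Gamma_i$ in the weak sense. Up to sign, $\mathsf A$ is the antisymmetrization $T^*\otimes\mathfrak{so}(T)\to\Lambda^2T^*\otimes T$, which is an isomorphism. Test this equation with $\chi\,\theta_i^*\alpha(\phi_i)$, where $\alpha$ is a smooth tensor field on $M$. The test field is a smooth equivariant function of $\psi_i$, and $\nabla\psi_i\to\nabla\bp$ strongly. So the test field and its covariant derivative converge strongly to $\alpha$ and $\nabla\alpha$. We conclude that $d^\nabla k=\mathsf A\Gamma$.

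Thus $z$ depends linearly and continuously on the pair $(\nu_\infty,k)$, with the $H^1$-norm for $\nu_\infty$ and the graph norm of $d^\nabla$ for $k$. Smooth pairs $(\nu,k)$ are dense. A smooth pair is realized by the variation
\[
\phi=\mathrm{id},\qquad\theta_s=\mathrm{id}-sk,\qquad g_s=\theta_s^*g_0,\qquad\psi_s=p_s(\bp+s\nu),
\]
where $p_s$ lifts $\theta_s^{-1}$. This proves the claim.

\emph{Proof of iii.} Consider the $L^2$-bounded quadratic form
\[
Q(\Xi,\nu)=\int_M\Big(|c\Xi|^2-|\Xi^\perp|^2+d\ell(\nu)\,\Xi+\tfrac12d^2V(\nu,\nu)\Big)dV_{g_0},
\]
where the derivatives are taken at $\bp$, for $g=g_0$ and $t=0$. For $h\in N$, put $z_h=\mathsf L(h,-\frac14(\tr h)\bp,0)$. Then $\norm{z_h}_{L^2}\leq C\norm h_{H^1}$. Apply \eqref{expansion} to $g_0+sh$ and $\psi=w_s\bp$, with $w_s$ as in \eqref{ground}, and compare the coefficients of $s^2$. By \eqref{stable},
\begin{equation}\label{Qneg}
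Q(z_h)=\tfrac18\vol(M)\,\lambda''(g_0)[h,h]\leq-c\norm{z_h}_{L^2}^2 .
\end{equation}

Fix $\delta>0$. By ii, there are $h_1,\zeta_1$ with $\norm{z-\mathsf L(h_1,\zeta_1,0)}_{L^2}\leq\delta$. Write $h_1$ as the sum of $h\in N$, $\tau\in K$ and a Lie derivative. The pair $(\Xi,\nu)$ vanishes identically along the family $(\bar g_{s\tau},\bp_{s\tau},s\tau)$, and along the pullbacks of $(g_0,\bp)$ by a flow. Hence there is a smooth section $\zeta$ with
\[
\mathsf L(h_1,\zeta_1,0)+\mathsf L(0,\zeta,\tau)=z_h .
\]
Put
\[
t_i'=t_i+\eps_i\tau,\qquad\tilde\psi_i=\psi_i+\eps_iZ(\psi_i),\qquad Z(w)=\chi\,p\,\zeta(\phi).
\]
Both $Z(\psi_i)\to\zeta$ and $\nabla(Z(\psi_i))\to\nabla\zeta$ strongly. By \eqref{famest}, $\bar\lambda(t_i')=O(\eps_i^2)$ and $\rr(t_i')=o(\eps_i)$. So $(t_i',\tilde\psi_i)$ is admissible, and its blow-up is $z'=z+\mathsf L(0,\zeta,\tau)$. Since $\norm{z'-z_h}_{L^2}\leq\delta$, \eqref{Qneg} gives
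\begin{equation}\label{Qz}
Q(z')\leq-c'\norm{z'}_{L^2}^2+C\delta^2,
\end{equation}
with constants independent of $\delta$.

Let $\psi_i'$ be the correction of $\tilde\psi_i$ from Lemma \ref{correction}. Write $z'=(\Xi'_\infty,\nu'_\infty)$ and
\[
\Theta=\lim\norm{\Xi_i'/\eps_i}_{L^2}^2-\norm{\Xi_\infty'}_{L^2}^2,\qquad\mu=\lim|\bar\lambda(t_i')|/\eps_i^2 .
\]
We divide \eqref{main} for $(t_i',\psi_i')$ by $\eps_i^2$ and pass to the limit. Since $c\Xi_i'/\eps_i$ converges strongly, \eqref{coercive} shows that $(\Xi_i')^\perp/\eps_i$ loses at least $\Theta/C$ of its squared norm in the limit. Next, $\rho(\psi'_i)/\eps_i$ converges strongly and $\rr(t_i')=o(\eps_i)$. So by \eqref{lV} and Taylor's formula, $\ell(\psi_i')/\eps_i\to d\ell(\nu_\infty')$ strongly, and $\eps_i^{-2}\int V(\psi_i')\to\frac12\int d^2V(\nu'_\infty,\nu'_\infty)$. As $\lambda_i>0$ and $\bar\lambda\leq0$, we obtain
\[
0\leq Q(z')-\Theta/C-\tfrac14\vol(M)\,\mu .
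\]
Together with \eqref{Qz}, this yields
\[
\lim\frac{e(t_i',\psi_i')^2}{\eps_i^2}=\norm{z'}_{L^2}^2+\Theta+\mu\leq C\delta^2,
\]
with $C$ independent of $\delta$. For small $\delta$, this contradicts \eqref{minimal}.
\end{proof}

\begin{proof}[Proof of Corollary D]
If $R_g\geq0$, then $\lambda(g)\geq0$, and the equality case applies. If $g\geq g_0$, the eigenvalues of $g_0$ with respect to $g$ lie in $(0,1]$. So $|g-g_0|_g^{n/2}\leq C(1-dV_{g_0}/dV_g)$, and therefore $\mathsf d(g)\leq C(\vol(M,g)-\vol(M,g_0))$. Now apply Theorem B.
\end{proof}

\begin{proof}[Proof of Corollary E]
The manifold is Ricci-flat. By \cite{FW}, it has a finite cover $\tilde M$ that is isometric to the product of a flat torus and a compact simply connected manifold. This cover is spin and carries a parallel spinor. It is therefore linearly stable \cite{DWW} and integrable \cite{AKWW}, and it satisfies the Assumption by \cite[Thm.~A]{Ha}. Lifting a metric to $\tilde M$ does not change $\lambda$, and it multiplies $\mathsf d$ by the degree of the cover. So the claim follows from Theorem A for $\tilde M$.
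\end{proof}

\begin{proof}[Proof of Proposition C]
Let $M$ be the product of a Calabi-Yau quintic threefold and a flat torus of dimension $n-6$. It is spin and satisfies the Assumption, as in the previous proof. Every closed simply connected $6$-manifold has a metric of positive scalar curvature \cite{GL}. Hence $M$ has such a metric $g_+$. For $g=sg_+$ and $s\to0$, we have $\int|g-g_0|_g^p\,dV_g\leq Cs^{n/2-p}\to0$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{family}}\label{appfamily}

We perform a Lyapunov-Schmidt reduction. Let $\beta_g=-\div_g+\frac12d\,\tr_g$ be the Bianchi operator, and let $\delta_g^*$ be the symmetrized covariant derivative. The map
\[
\Phi(g)=\Rc_g+\delta_g^*\beta_{g_0}g
\]
has linearization $-\frac12\Delta^L$ at $g_0$. By the implicit function theorem and elliptic regularity, there is a smooth family $\bar g_t\in g_0+t+K^\perp$ with $\kappa(t):=\Phi(\bar g_t)\in K$. Both $\bar g_t-g_0-t$ and $\kappa$ are $O(|t|^2)$. By the Assumption, $\bar\lambda\leq0$ for small $t$.

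Put $\omega=\beta_{g_0}\bar g_t$. The Bianchi identity and $\beta_{g_0}\kappa=0$ give
\[
\beta_{\bar g_t}\delta^*_{\bar g_t}\omega=\beta_{\bar g_t}\kappa=O(|t||\kappa|).
\]
At $t=0$ the operator on the left is $\frac12\nabla^*\nabla$, and $\omega$ is orthogonal to its kernel. Hence $\Rc_{\bar g_t}=\kappa+O(|t||\kappa|)$ in $C^1$.

Let $e^{-f/2}$ be the normalized ground state of $\bar g_t$. Schauder estimates give $\norm{df}_{C^1}\leq C\rr$, and the eigenvalue equation reads $\bar R=\bar\lambda-2\Delta f+|df|^2$. This proves the last statement of the lemma.

Perelman's formula $\lambda'(g)[h]=-\int\langle h,\Rc+\nabla^2f\rangle e^{-f}dV$ and the inclusion $K\subset\ker\div$ give
\[
\nabla\bar\lambda=-\kappa/\vol(M)+O(|t||\kappa|).
\]
So $\rr\leq C|\nabla\bar\lambda|=O(|t|^2)$, and $|\nabla^2\bar\lambda|\leq C|t|$. If $b=C'|t|$ with $C'$ large, then $|\nabla\bar\lambda(t)|\leq b|t|$, and $|\nabla^2\bar\lambda|\leq b$ on the ball of radius $2|t|$. Taylor's formula yields
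\[
0\geq\bar\lambda\big(t+b^{-1}\nabla\bar\lambda(t)\big)\geq\bar\lambda(t)+\tfrac1{2b}|\nabla\bar\lambda(t)|^2 ,
\]
which completes the proof of \eqref{famest}.

\section{Proof of Lemma \ref{model}}\label{appmodel}

Trivialize $S_\alpha$ and write the connection form of $\bar g_t$ on $B_\alpha$ as $\sum_{a=1}^Jf_aT_a\,dx^{j_a}$. Here the $T_a$ are constant skew-Hermitian matrices, and the real functions $f_a$ depend smoothly on $t$. Choose a constant $b$ with $|f_a|<b$ for all small $t$. Let $\psi_\alpha$ be the row of matrices
\[
\Big(\frac{1\pm f_a/b}{2J\dim S}\Big)^{1/2}\exp\big(\mp Jb\,x^{j_a}T_a\big),\qquad a=1,\dots,J,
\]
with both choices of sign. Its columns form a tuple of spinors. A direct computation gives $\psi_\alpha\psi_\alpha^*=\mathrm{id}/\dim S$ and $(\bar\nabla\psi_\alpha)\psi_\alpha^*=0$. Even Clifford monomials of positive degree are traceless on $S$, so $\psi_\alpha$ satisfies \eqref{orth}.

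Now choose real functions $\varrho_\alpha\in C_c^\infty(B_\alpha)$ with $\sum\varrho_\alpha^2=1$. Choose also an embedding $(\iota_l)$ of $M$ into a unit sphere with all $\iota_l>0$. Put $\bp_\alpha=(\iota_l\varrho_\alpha\psi_\alpha)_l$. Since $\sum_{l,\alpha}(\iota_l\varrho_\alpha)^2=1$, the identities \eqref{orth} hold for $\bp$. The group of spinors with index $l$ has norm $\iota_l$. This proves the lemma.

\end{document}
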